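\documentclass[oneside,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
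\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bfm}{\mathbf{m}}

\begin{document}
\title{$T$-equivariant disc potentials beyond toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equivariant disc potential of an invariant Lagrangian torus in a semi-projective, semi-Fano manifold with an action of a torus $T$ of any rank, assuming that non-constant stable discs have positive Maslov index. We express the coefficients of all powers of the potential, in the directions of the $T$-orbits, through the equivariant $J$-function. For toric fibers this is the theorem of Kim, Lau and Zheng. The formula follows from a mirror theorem: discs in the Borel construction define a map from the equivariant quantum $D$-module to the Gauss--Manin system of the equivariant potential, which turns shift operators into monomials.
\end{abstract}

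\maketitle
\tableofcontents

\section{Introduction}

In this paper, we extend the computation of the $T$-equivariant disc potential by Kim, Lau and Zheng \cite{KLZ} from toric fibers to invariant Lagrangian tori in manifolds which need not be toric.

We first recall their result. Let $L$ be a regular moment fiber of a semi-projective, semi-Fano toric manifold with rays $v_i$ and basic disc classes $\beta_i$. Let $T$ be the subtorus with generators $u_1,\dots,u_\ell$. By \cite[Theorem 1.1]{KLZ},
\begin{equation}\label{eq:KLZ}
W^L_T=\sum_i \exp\big(g_i(\check q(q))\big)\,\mathbf T^{\omega(\beta_i)}e^{v_i\cdot x}-\sum_{j=1}^{\ell}\lambda_j\,(u_j\cdot x),
\end{equation}
where the $g_i$ are the series in the toric mirror map. (Our $\lambda_j$ are the negatives of theirs.) The coefficients come from Chan--Lau--Leung--Tseng \cite{CLLT}. This formula computes disc counts from closed-string data, and it identifies $W_T^L$ with Givental's equivariant mirror \cite{Giv}. We generalize both aspects.

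Let $X$ be a semi-projective $T$-manifold and $L\subset X$ a $T$-invariant Lagrangian torus. We call $(X,L)$ \emph{semi-Fano} if $-K_X$ is nef and every non-constant stable holomorphic disc bounded by $L$ has Maslov index at least two. This holds in the situation of \eqref{eq:KLZ}, and it holds whenever $L$ is monotone. Let $W=\sum n_\gamma z^\gamma$ be the disc potential, where $z^\beta$ stands for $\mathbf T^{\omega(\beta)}e^{\partial\beta\cdot x}$, and put $W_T=W-\sum\lambda_j(u_j\cdot x)$.

Call a cocharacter $k$ of $T$ \emph{admissible} if $\lim_{\zeta\to0}\zeta^k\cdot p$ exists for all $p\in X$. This is automatic when $X$ is projective. Let $F_k$ be the fixed component of $k$ which attracts a generic point, and let $w_1,\dots,w_r>0$ be the weights of $k$ normal to $F_k$. Let $\beta_k$ be the class of the disc $\zeta\mapsto\zeta^k\cdot p$ for generic $p\in L$. Put $\varepsilon_k=1$ if the circle action $k$ lifts to the spin structure of $L$, and $\varepsilon_k=-1$ otherwise. Finally, let $[f]_k$ be the sum of those terms of a series $f$ whose boundary class is the class of a $k$-orbit.

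\begin{theorem}[Theorem \ref{thm:formula}]\label{thm:main}
Let $(X,L)$ be semi-Fano, and let $\cJ$ be the equivariant $J$-function of $X$. For every admissible $k$ and every torus-fixed point $p\in F_k$,
\[
\big[e^{W/\hbar}\big]_k=\frac{\varepsilon_k\,z^{\beta_k}}{w_1!\cdots w_r!\;\hbar^{w_1+\dots+w_r}}\;\cJ\big|_{p,\ \lambda=k\hbar}.
\]
\end{theorem}

For a toric fiber, the coefficient of $\hbar^{-1}$ at $k=v_i$ gives \eqref{eq:KLZ} (Corollary \ref{cor:toric}). When $T$ has smaller rank, $W$ is not determined by $X$ alone (Example \ref{ex:Chekanov}), and the theorem constrains the potentials of all invariant tori at once. For instance, the Newton polytope of every invariant monotone torus in a Fano manifold meets the Lie algebra of $T$ exactly in the polar dual of the moment polytope (Corollary \ref{cor:Newton}).

Theorem \ref{thm:main} is deduced from the following equivariant mirror theorem. Here $\cH(W_T)$ is the top cohomology of the twisted differential $\hbar d+dW_T\wedge$.

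\begin{theorem}[Propositions \ref{prop:Phi}, \ref{prop:flat} and \ref{prop:shift}]\label{thm:mirror}
Let $(X,L)$ be semi-Fano. There is a graded map $\Phi\colon QH_T(X)\to\cH(W_T)$, linear over $\lambda$, $\hbar$ and the Novikov variables, with the following properties.
\begin{enumerate}
\item $\Phi(1)$ is the class of the volume form $dx_1\cdots dx_n$.
\item $\Phi$ intertwines the equivariant quantum connection with the Gauss--Manin connection in every direction $D\in H^2_T(X,L)$.
\item For admissible $k$, the shift operator $\bS_k$ satisfies
$\Phi(\bS_k\alpha)=\varepsilon_k z^{\beta_k}\,\Phi(\alpha)|_{\lambda\mapsto\lambda-k\hbar}$.
\end{enumerate}
\end{theorem}

For monotone $L$ all the series involved are finite. Then (1) and (2) imply that the integrals of $e^{W_T/\hbar}dx$ over rapid decay cycles solve the equivariant quantum differential equations. If $X$ is a flag manifold or a projective toric manifold with its maximal torus, then $\Phi$ is injective (Corollary \ref{cor:inj}).

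One might hope to drop the semi-Fano condition, or to show that $\Phi$ is always an isomorphism. Both are impossible, as we show in Section \ref{sec:sharp}. We do not treat the intermediate case where $-K_X$ is nef and $L$ bounds non-constant discs of Maslov index at most zero.

\begin{remark}
At $\hbar=0$, the module $\cH(W_T)$ is the ring of functions on the critical locus of $W_T$, and $\bS_k$ is multiplication by a Seidel element. By Theorem \ref{thm:mirror}, every polynomial relation among Seidel elements and equivariant parameters holds on this locus. This is one inclusion in the abelian case of the relation between $W_T$ and the support of $QH_T(X)$ proposed in \cite[Section 1]{KLZ}, following Teleman \cite{Tel}.
\end{remark}

Outside the toric case, the closest earlier result is Tonkonog's quantum periods theorem \cite{Ton}. It gives the case $k=0$ of Theorem \ref{thm:main} for monotone tori in closed symplectic manifolds, by neck stretching. Our proof does not use it. Xiao \cite{Xiao} constructed equivariant Floer theory for fibers of all compact toric manifolds. Lau--Leung--Li \cite{LLL} and Kim \cite{Kim} compared the potential of an invariant Lagrangian with that of its symplectic quotient. On the closed-string side we rely on Iritani's results on shift operators \cite{Ir}, and the right-hand side of Theorem \ref{thm:main} is in the spirit of his Fourier analysis of equivariant quantum cohomology \cite{IrF}.

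Several of our arguments adapt known ones. Counting in finite-dimensional approximations of the Borel construction follows \cite{KLZ}. Viewing discs as chains of boundary loops goes back to Fukaya \cite{Fuk}. Moving a divisor constraint along a ray is the usual way to prove compatibility with connections; see Seidel--Wilkins \cite{SW} and, for the cyclic open-closed map, \cite{Hug,PS,GS}. The degeneration behind (3) is a rotation-equivariant form of the computation of the closed-open image of a Seidel element in \cite{CC,Ton2}.

In Section \ref{sec:setting} we define the two sides of Theorem \ref{thm:mirror}. In Section \ref{sec:model} we construct $\Phi$. The main device is to replace evaluation at a boundary point by the center of mass of the boundary loop. The torus action, rotation of the disc, and disc bubbling all move this point along closed geodesics, and they produce the three terms of $\hbar d+dW_T\wedge$. In Section \ref{sec:compat} we prove (2) and (3). In Section \ref{sec:compute} we prove Theorem \ref{thm:main} and its consequences. All disc counts use classical transversality.

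\section{Disc potentials and equivariant quantum cohomology}\label{sec:setting}

\subsection{The setting}

Let $T=(S^1)^\ell$. A \emph{semi-projective $T$-manifold} is a smooth connected complex variety $X$, projective over $\operatorname{Spec}H^0(X,\mathcal O)$, with an algebraic $T_\C$-action and a $T$-invariant K\"ahler form $\omega$. As in \cite[Section 2.1]{Ir}, we require an action of an algebraic torus $T'\supseteq T_\C$ whose weights on $H^0(X,\mathcal O)$ lie in a strictly convex cone and whose invariant functions are constant. For projective $X$ we take $T'=T_\C$. Such an $X$ is equivariantly formal \cite[Proposition 2.1]{Ir}.

Throughout, $n=\dim_\C X$, and $L$ is a $T$-invariant Lagrangian torus with an orientation and a spin structure. We assume that $(X,L)$ is semi-Fano. A constant disc with sphere bubbles counts as a non-constant stable disc. Homology is taken modulo torsion, and cohomology has rational coefficients. Put $\Gamma=H_1(L;\Z)$. Let $\rho\colon H_1(T;\Z)\to\Gamma$ be the orbit map, and let $u_1,\dots,u_\ell$ be the images of the standard basis.

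Let $\bM\subset H_2(X,L;\Z)$ be the monoid generated by holomorphic discs and compact curves. The Maslov index $\mu$ is non-negative on $\bM$. Choose weight vectors $f_i$ of nonzero weight generating the algebra $H^0(X,\mathcal O)$. The function $\psi=\sum|f_i|^2$ is proper. Stable discs lie in $\{\psi\le\max_L\psi\}$, and $T'$ moves any compact curve into $\{\psi\le1\}$. Hence $\bM$ has finitely many elements of area at most any given $E$.

When we perturb the Cauchy--Riemann equation, we fix $E$ and consider only curves inside a large sublevel set of $\psi$. For small perturbations, Gromov compactness keeps the stable discs away from the boundary of this set. The same holds for stable spheres which meet a smaller sublevel set. Thus non-compactness of $X$ causes no further degenerations.

\subsection{The equivariant disc potential}\label{sec:W}

Let $J$ be a compatible almost complex structure close to the given one. By Gromov compactness, every stable $J$-disc or $J$-sphere of area at most $E$ is homologous to a holomorphic one of the same kind. So the semi-Fano inequalities persist up to area $E$.

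The class of a $J$-disc is a sum of classes of simple $J$-discs, with a single summand only if the disc is simple \cite{Laz}. Discs of Maslov index two are therefore simple. Any other stable disc of index two with one boundary marked point contains a non-constant sphere. For generic $J$, and in generic families, this happens in codimension two. Thus for $\mu(\gamma)=2$ boundary evaluation is an $n$-dimensional pseudocycle in $L$. Its degree $n_\gamma$ is independent of $J$ and is the usual open Gromov--Witten invariant. Here parametrized discs are oriented by the spin structure. The group $\operatorname{Aut}(\bD,1)$ acts by $u\mapsto u\circ\phi^{-1}$ and is oriented by $\phi\mapsto\phi(0)$.

Set $\deg z^\beta=\mu(\beta)$ and $\deg\lambda_j=\deg\hbar=2$. Let $R$ be the graded ring whose homogeneous elements are the homogeneous formal sums $\sum_{\beta\in\bM}a_\beta z^\beta$ with $a_\beta\in\Q[\lambda,\hbar]$. Its quotient $R_E$ by the terms of area greater than $E$ is finite-dimensional in each degree.

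\begin{defn}
The \emph{disc potential} and the \emph{equivariant disc potential} are
\[
W=\sum_{\mu(\gamma)=2}n_\gamma z^\gamma,\qquad W_T=W-\sum_j\lambda_j(u_j\cdot x).
\]
\end{defn}

The equivariant term is the one found in the Morse model in \cite[Lemma 4.4]{KLZ}. It will also arise on its own in Section \ref{sec:Phi}.

Let $\Omega=\bigwedge^\bullet\Gamma_\Q\otimes R$, with $d(z^\beta\eta)=z^\beta\,\partial\beta\wedge\eta$ and $dW_T=\sum n_\gamma z^\gamma\partial\gamma-\sum\lambda_ju_j$. For $\xi\in H^1(L)$ and $D\in H^2(X,L)$, put $\theta_\xi z^\beta=\xi(\partial\beta)z^\beta$ and $\theta_Dz^\beta=(D\cdot\beta)z^\beta$. Dividing by the volume form, we have
\begin{equation}\label{eq:H}
\cH(W_T):=H^n(\Omega,\hbar d+dW_T\wedge)=R\Big/\sum_\xi\Big(\hbar\theta_\xi+\theta_\xi W-\sum_j\xi(u_j)\lambda_j\Big)R .
\end{equation}
By finite-dimensionality, this is the degreewise inverse limit of the corresponding quotients of $R_E$. The \emph{Gauss--Manin connection} consists of the operators $\hbar\theta_D+\theta_DW$ on $\cH(W_T)$.

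\subsection{The quantum connection and shift operators}\label{sec:closed}

For a curve class $d$ we identify the Novikov variable $q^d$ with $z^d$. Let $QH_T(X)$ be the graded module of series $\sum q^d\alpha_d$ over effective classes, with $\alpha_d\in H^{\rm even}_T(X)[\hbar]$. For $D\in H^2_T(X,L)$, the \emph{quantum connection} is $\nabla_D=\hbar\theta_D+D\star$. By equivariant formality, an invariant closed two-form vanishing on $L$ has a moment map, and this map is constant on $L$. Hence
\begin{equation}\label{eq:onto}
H^2_T(X,L)\longrightarrow H^2(X,L)\quad\text{is surjective.}
\end{equation}

Let $k$ be admissible. The basin of $F_k$ is Zariski open, so it meets the totally real submanifold $L$. Thus $\beta_k\in\bM$, and $\partial\beta_k=\rho(k)$. Put $G=T\times S^1$, with $S^1$ acting trivially on $X$, so that $H_G^*(X)=H_T^*(X)[\hbar]$. Let $E_k\to\bP^1$ be glued from $\{y\ne\infty\}\times X$ and $\{y\neq0\}\times X$ by $p'=y^k\cdot p$. The group $G$ acts on it by $(t,s)(y,p)=(s^{-1}y,tp)$. On the fiber over $\infty$ it therefore acts through the automorphism $\varphi_k(t,s)=(ts^{-k},s)$.

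A fixed component $F$ gives a section class $\sigma_F$, and we write $\sigma_k$ for that of $F_k$. The class $\bS_k\alpha$ is obtained by counting sections with the constraint $\varphi_k^*\alpha$ over $\infty$ and evaluating over $0$. A section of class $\sigma$ has weight $q^{\sigma-\sigma_k}$. The class $\sigma-\sigma_k$ is effective, and $\bS_k$ is defined without inverting $\lambda$ \cite[Lemma 3.6, Definition 3.9, Remark 3.10]{Ir}.

The following statements are equivariant for $T'$.

\begin{theorem}[{\cite[Proposition 2.2, Remark 2.3, Theorem 3.14]{Ir}}]\label{thm:Ir}
The fundamental solution $\mathbf M=\mathrm{id}+O(q)$ satisfies $\mathbf M\circ\nabla_D=(\hbar\theta_D+D\cup)\circ\mathbf M$. Its coefficients are homogeneous rational functions of $(\lambda,\hbar)$, whose expansions in $\hbar^{-1}$ have coefficients polynomial in $\lambda$. On each torus-fixed component $F$,
\begin{equation}\label{eq:Ir}
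(\mathbf M\bS_k\alpha)|_F=q^{\sigma_F-\sigma_k}\prod_{(\chi,\varrho)}\frac{\prod_{c\le0}(\varrho+\chi(\lambda)+c\hbar)}{\prod_{c\le-\chi(k)}(\varrho+\chi(\lambda)+c\hbar)}\cdot(\mathbf M\alpha)\big|_{F,\ \lambda\mapsto\lambda-k\hbar},
\end{equation}
where $(\chi,\varrho)$ runs over the weights and Chern roots of the normal bundle of $F$.
\end{theorem}

In particular $\mathbf M$ is regular at $\lambda=0$ for $\hbar\neq0$. The \emph{$J$-function} is $\cJ=\mathbf M1$.

Since $-K_X$ is nef, $\star$ and $\bS_k$ can be computed up to any given area by pseudocycles of perturbed curves in the fibers of finite-dimensional Borel constructions \cite[Chapters 6--8]{MS}. We use the standard fact that these counts agree with the algebraic invariants \cite{LT,Sie}.

\section{A polyhedral model for equivariant disc counts}\label{sec:model}

In this section we construct $\Phi$. The analytic tools are standard: transversality for simple stable maps and gluing at interior nodes \cite{MS}, gluing at boundary nodes \cite{BC}, and compatibility of orientations with gluing \cite[Chapter 8]{FOOO}.

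\subsection{Polyhedral chains}

For a compact torus $K$, let $P_\bullet(K)$ be the $\Q$-span, among currents, of the affine simplices with rational vertices. It is the direct limit of the chain complexes of rational linear triangulations, so it computes $H_\bullet(K;\Q)$. The group law gives a graded commutative product $*$. Integration of invariant forms gives an algebra map $\kappa\mapsto\overline\kappa\in\bigwedge^\bullet H_1(K;\Q)$. This map kills boundaries and is an isomorphism on homology.

For $v\in H_1(K;\Z)$, let $C_v$ be the cycle $s\mapsto sv$, $s\in\R/\Z$. Suppose that $f,g$ are rational affine maps from the same polytope to $K$, and that $f-g$ is a real function times $v$. Reparametrizing the circle gives
\begin{equation}\label{eq:shear}
C_v*f=C_v*g .
\end{equation}

Put $A=\Gamma_\R/\Gamma$ and $\cC_m=\operatorname{Hom}(P_{n-m}(A),\Q)$. This is a dg module over $P_\bullet(A)$, with
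\[
(\partial\phi)(\tau)=(-1)^{m+1}\phi(\partial\tau),\qquad(\kappa*\phi)(\tau)=(-1)^{m\dim\kappa}\phi(\kappa*\tau).
\]
We embed $\bigwedge^m\Gamma_\Q$ in $\cC_m$ by $\eta(\tau)=\eta\wedge\overline\tau\in\bigwedge^n\Gamma_\Q=\Q$. This embedding is a quasi-isomorphism, and
\begin{equation}\label{eq:wedge}
\partial\eta=0,\qquad\kappa*\eta=\overline\kappa\wedge\eta .
\end{equation}

Let $f\colon M\to A$ be a smooth map from an oriented $m$-manifold whose limit set has dimension less than $m$, in the sense of \cite[Section 6.5]{MS}. Define $\langle M\rangle\in\cC_m$ by letting $\langle M\rangle(\tau)$ be the signed number of points $(p,y)\in M\times\tau$ with $f(p)+y=x_0$. We use only countably many $M$ and $\tau$, so almost every $x_0\in A$ is generic for all of them. Clearly $\langle\kappa\times M\rangle=\kappa*\langle M\rangle$. Also $\langle M\rangle=0$ if $f$ factors through a manifold of smaller dimension.

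\begin{lemma}\label{lem:Stokes}
Suppose that $f$ extends continuously to a topological manifold with boundary $M\cup\partial M$, is smooth on $\partial M$, and then has limit set of dimension at most $m-2$. Then $\partial\langle M\rangle=\langle\partial M\rangle$.
\end{lemma}

\begin{proof}
Let $\tau$ be a simplex of dimension $n-m+1$. The map $(M\cup\partial M)\times\tau\to A$ is proper over a neighborhood of a generic $x_0$. So its restriction to the boundary $\partial M\times\tau+(-1)^mM\times\partial\tau$ has degree zero at $x_0$.
\end{proof}

\subsection{The center of mass of a disc}

Integrating $T$-invariant closed one-forms gives a map $\mathrm{alb}\colon L\to A$ which is the identity on $H_1$. It has degree one, and $\mathrm{alb}(tp)=\mathrm{alb}(p)+\rho(t)$, where $\rho\colon T\to A$ is induced by the orbit map. For a disc $u$ of class $\beta$, let $\tilde u\colon\R\to\Gamma_\R$ be a lift of $\vartheta\mapsto\mathrm{alb}(u(e^{2\pi i\vartheta}))$. Define
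\[
c(u)=\int_0^1\tilde u(\vartheta)\,d\vartheta\ \in A .
\]
An element $g=(t,e^{2\pi is})\in G$ acts on discs by $(gu)(\zeta)=t\,u(e^{-2\pi is}\zeta)$. Since $\tilde u(\vartheta+1)=\tilde u(\vartheta)+\partial\beta$, we have
\begin{equation}\label{eq:equiv}
c(gu)=c(u)+\rho_\beta(g),\qquad\rho_\beta(g):=\rho(t)-s\,\partial\beta .
\end{equation}

\begin{lemma}\label{lem:limit}
Suppose that $u_\nu$ Gromov converges to a stable map with principal component $u$, and with stable discs of classes $\gamma_1,\dots,\gamma_b$ attached at the points $e^{2\pi i\vartheta_1},\dots,e^{2\pi i\vartheta_b}$. Then $c(u_\nu)\to c(u)-\sum\vartheta_i\,\partial\gamma_i$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} we may assume $0<\vartheta_i<1$. The boundary loops converge uniformly after reparametrization. So suitable lifts $\tilde u_\nu$ are uniformly bounded on $[0,1]$, and away from the $\vartheta_i$ they converge to $\tilde u(\vartheta)+\sum_{\vartheta_i<\vartheta}\partial\gamma_i$. Now integrate.
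\end{proof}

\subsection{Discs in the Borel construction}

A \emph{model} for $EG$ is a product $\bE$ of unit spheres in complex vector spaces, on which $G$ acts freely by multiplying each coordinate by a character. Each assertion below involves a bounded range of degrees. We take the dimensions of the spheres large for that range.

Fix an area bound $E$. A \emph{perturbation datum} consists of compatible almost complex structures $J_{e,\zeta}$ and inhomogeneous terms $\nu_{e,\zeta}$, for $(e,\zeta)\in\bE\times\bD$. We require it to be invariant under the action of $G$ on $\bE\times\bD\times X$. We also take it so close to the unperturbed datum that every solution and every bubble of area at most $E+1$ is homologous to a stable holomorphic curve of the same kind.

Let $\alpha\in H_G^{\rm even}(X)$ be homogeneous. It is dual to a Borel--Moore pseudocycle in $(\bE\times X)/G$ with a rational weight, unique up to cobordism \cite{CZ}. Let $Z\to\bE\times X$ be its preimage. For a smooth map $\sigma$ from a compact oriented manifold with corners to $\bE$, consider the fiber product
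\[
\cM_\beta(\sigma)=\big\{(e,u)\ :\ e\in\sigma,\ \ u\colon(\bD,\partial\bD)\to(X,L),\ \ [u]=\beta,\ \ \bar\partial_{J_e}u=\nu_e,\ \ (e,u(0))\in Z\big\}.
\]
We orient it with $\sigma$ first, and map it to $A$ by $c$. Its dimension is $\dim\sigma+n+\mu(\beta)-\deg\alpha$.

Since $G$ acts freely on $\bE$, any variation of the datum at one point $e$ extends invariantly. The usual transversality arguments therefore apply. Varying $\nu$ makes the evaluation of $u$ at finitely many points submersive, and varying $J$ handles simple bubbles. We choose $Z$ and the datum generic for the countably many $\sigma$ in use.

\begin{prop}\label{prop:boundary}
For $\omega(\beta)\le E$,
\[
\partial\langle\cM_\beta(\sigma)\rangle=\langle\cM_\beta(\partial\sigma)\rangle-\sum_{\mu(\gamma)=2}n_\gamma\,C_{\partial\gamma}*\langle\cM_{\beta-\gamma}(\sigma)\rangle .
\]
\end{prop}

\begin{proof}
We bound the dimension of the limiting values of $c$. A Gromov limit consists of a principal component $u$, sphere trees at interior points, and non-constant stable discs at $b\ge0$ boundary points. Let $\mu'\ge2b$ be the total Maslov index of these stable discs. By Lemma \ref{lem:limit}, the limit of $c$ depends only on $u$, on $b$ angles, and on discrete data. So we may forget the boundary bubbles and keep the angles. This lowers the dimension by $\mu'-b$.

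Suppose that there are interior spheres. If the constraint $Z$ is met on a bubble tree away from $u(0)$, retain a chain of distinct simple spheres joining $u(0)$ to $Z$. Otherwise retain one simple sphere meeting $u$. Since all spheres have $c_1\ge0$, this reduction does not raise the Maslov index. The reduced configuration is regular, and each of its nodes lowers the dimension by two.

The limit set of $Z$ and the corners of $\sigma$ also have codimension at least two. Hence there are only two degenerations of codimension one: $e$ reaches a facet of $\sigma$, or $b=1$ and $\mu'=2$. By Section \ref{sec:W}, in the second case the bubble is a smooth simple disc outside a set of higher codimension. Gluing attaches these configurations as a boundary.

Forgetting the bubble maps this boundary to $(\R/\Z)\times\cM_{\beta-\gamma}(\sigma)$. The degree is that of the evaluation pseudocycle of index two discs in $\bE\times\partial\bD\times L$, namely $n_\gamma$. To check the sign, note that gluing preserves orientations. Near this boundary the moduli space is therefore oriented as the position of the bubble in $\bD$, times $\cM_{\beta-\gamma}(\sigma)$, times the sign of the bubble. So $\R/\Z$ carries the boundary orientation of $\bD$. On this boundary $c=c(u)-\vartheta\,\partial\gamma$, which gives the last term. Apply Lemma \ref{lem:Stokes}.
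\end{proof}

The same proof applies when the datum or $Z$ moves in a cobordism. It also applies when the domain acquires a stable sphere component with its own inhomogeneous term. In that case one retains chains of simple spheres at the node and at each constrained point. We will use these variants below and list their additional boundaries.

\subsection{The map $\Phi$}\label{sec:Phi}

On $\cC\otimes R_E$ put
\[
\partial_W=\partial+\sum_\gamma n_\gamma z^\gamma C_{\partial\gamma}*\ ,\qquad g\cdot(z^\beta\phi)=z^\beta\rho_\beta(g)*\phi\quad\text{for }g\in P_\bullet(G).
\]
We give $\cC_m$ the degree $n-m$. By graded commutativity and \eqref{eq:shear}, this is a dg module over $P_\bullet(G)$.

The locus in $\bE$ where exactly a given set of coordinates is nonzero is a product of open simplices (the absolute values) and a torus (the arguments). Let $P_\bullet(\bE)$ be spanned by the closures of the products of these simplices with polyhedral chains in the corresponding tori. It is a direct limit of cellular chain complexes, so it computes $H_\bullet(\bE;\Q)$. By Proposition \ref{prop:boundary} and \eqref{eq:equiv},
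\[
m\colon P_\bullet(\bE)\to(\cC\otimes R_E,\partial_W),\qquad m(\sigma)=\sum_\beta z^\beta\langle\cM_\beta(\sigma)\rangle,
\]
is a map of dg $P_\bullet(G)$-modules.

\begin{defn}
A \emph{frame} is a pair $(\kappa,\be)$ of the following kind. The first entry is a $1$-cycle in $P_\bullet(G)$ with coefficients linear in $(\lambda,\hbar)$, such that $\overline\kappa=(\lambda,\hbar)$. The second is a sum $\be=\sum_{j\ge0}\be_j$, where $\be_j\in P_{2j}(\bE)$ has coefficients of polynomial degree $j$ in $(\lambda,\hbar)$. We require that $\be_0$ is a point and that $\partial\be=\kappa*\be$ in our range of degrees.
\end{defn}

The \emph{standard model} has one sphere for each circle factor of $G$. In each sphere, the hemispheres $\Delta^j=\{(a_0,\dots,a_j,0,\dots):a_j\ge0\}$ satisfy $\partial\Delta^j=S^1*\Delta^{j-1}$. The \emph{standard frame} has $\kappa$ equal to the combination of the coordinate circles with coefficients $(\lambda,\hbar)$, and
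\[
\be=\sum\lambda_1^{j_1}\cdots\lambda_\ell^{j_\ell}\hbar^{j_0}\,\Delta^{j_1}\times\dots\times\Delta^{j_\ell}\times\Delta^{j_0}.
\]

For any frame, $\bd=\partial_W-\kappa\,\cdot$ is a differential and $\bfm=m(\be)$ is a $\bd$-cycle of degree $\deg\alpha$. For the standard frame,
\[
\bd=\partial+\sum_\gamma n_\gamma z^\gamma C_{\partial\gamma}-\sum_j\lambda_jC_{u_j}+\hbar B,\qquad B(z^\beta\phi):=z^\beta C_{\partial\beta}*\phi .
\]
By \eqref{eq:wedge}, for every frame $\bd$ restricts to $\hbar d+dW_T\wedge$ on $\Omega_E=\bigwedge^\bullet\Gamma_\Q\otimes R_E$. Filter both complexes by the degree in $R_E$. This filtration is finite in each total degree, and $\bd-\partial$ raises it. So the inclusion of $\Omega_E$ is a quasi-isomorphism. The cohomology of $\Omega_E$ splits by form degree, and we define $\Phi(\alpha)$, modulo area greater than $E$, as the component of $[\bfm]$ of form degree $n$.

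\begin{prop}\label{prop:Phi}
The class $\Phi(\alpha)$ is independent of all choices. It defines a $\Q[\lambda,\hbar]$-linear map $H_G^{\rm even}(X)\to\cH(W_T)$ with $\Phi(1)=1$. If $\alpha\in H_T^{\rm even}(X)$ has positive degree, the coefficient of $z^0$ in $\Phi(\alpha)|_{\lambda=0}$ vanishes.
\end{prop}

\begin{proof}
A path of data or a cobordism of cycles changes $\bfm$ by a $\bd$-boundary. So does moving $x_0$, which amounts to translating $c$ along a path.

Next we compare frames. Since $\bE$ is highly connected, induction on $j$ shows that $\be$ exists for each $\kappa$ and is unique up to a $(\partial-\kappa)$-boundary. If $\kappa'$ is another choice, write $\kappa-\kappa'=\partial b$. After subtracting a cycle we may assume $\overline b=0$. If $(\kappa',\be')$ is a frame, so is $(\kappa,e^b*\be')$. The action of $e^b$ is an isomorphism between the two complexes which matches the two cycles. By \eqref{eq:wedge}, it is the identity on $\Omega_E$.

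Two models $\bE$ and $\bE'$ are compared through $\bE\times\bE'$. Indeed, for data pulled back along a projection $\pi$ we have $m(\sigma)=m(\pi_*\sigma)$, and $\pi_*$ sends frames to frames. This proves independence. In particular the classes are compatible as $E$ grows.

For linearity, use the standard frame. Here genericity is needed only for the products of hemispheres and their faces. The cycle $Z\cap\{a_0=0\}$, taken in the last sphere, represents $\hbar\alpha$. The locus $\{a_0=0\}$ is again a standard model, and it meets $\Delta^j$ in its own hemisphere $\Delta^{j-1}$. Hence $\Phi(\hbar\alpha)=\hbar\Phi(\alpha)$. The same argument applies to each $\lambda_j$.

If $\alpha=1$, only $\be_0$ and classes with $\mu(\beta)=0$ contribute. By the semi-Fano condition the only such class is $\beta=0$. Constant discs are regular and $\mathrm{alb}$ has degree one, so $\Phi(1)=1$.

For the last claim, take $E$ small, use unperturbed data, and choose $Z$ independent of the last sphere. On constant discs $c$ is then constant along $\Delta^{j_0}$. At $\lambda=0$ only $\be_0$ contributes, and it gives a $\partial$-cycle of dimension $n-\deg\alpha<n$.
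\end{proof}

We extend $\Phi$ to $QH_T(X)$ by linearity over the Novikov variables.

\section{Compatibility with connections and shift operators}\label{sec:compat}

In this section we complete the proof of Theorem \ref{thm:mirror}. We fix $E$ and use the standard frame.

\subsection{The quantum connection}

\begin{prop}\label{prop:flat}
For $D\in H^2_T(X,L)$ we have $\Phi\circ\nabla_D=(\hbar\theta_D+\theta_DW)\circ\Phi$.
\end{prop}

\begin{proof}
By the Leibniz rule it suffices to treat $\alpha\in H_G^{\rm even}(X)$. We may assume that $D$ is integral. It is then represented by an invariant cooriented submanifold $\mathcal D\subset\bE\times X$ of codimension two which is disjoint from $\bE\times L$.

Add a second interior marked point $y=re^{2\pi i\vartheta}$, with $0<r<1$ and $0\le\vartheta<1$, and impose $(e,u(y))\in\mathcal D$. Choose invariant data depending on $y$. For $r\ge\frac12$ they are the data defining $\bfm$. Near $y=0$ they are glued from data on the disc and on a sphere carrying both marked points. Call the resulting spaces $\cQ_\beta(\sigma)$. We orient them with the complex coordinate $y$ first. They have the same dimension as $\cM_\beta(\sigma)$.

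Let $I_\vartheta=\frac12([0,\vartheta]-[\vartheta,1])$, a $1$-chain in $[0,1]$. Summing over $\beta$ and over $\be$ as before, we obtain the following elements of $\cC\otimes R_E$:
\begin{itemize}
\item $Q$, from $\cQ_\beta$ with the map $c$;
\item $Q'$, from $\cQ_\beta$ cut along the ray $\vartheta=0$, with the map $c+\vartheta\,\partial\beta$;
\item $K$, from the part of $\cQ_\beta$ over this ray, with the map $c$ and with $r$ first;
\item $K'$, from the pairs of a number $s\in I_\vartheta$ and a point of the cut space, with the map $c+s\,\partial\beta$ and with $s$ first;
\item $Q_0$, from the broken curves at $y=0$, with the map $c$.
\end{itemize}
On a broken curve the data on the two components can be varied independently. The spheres form a pseudocycle representing $D\star\alpha$. So $Q_0$ is a cycle which computes $\Phi(D\star\alpha)$.

When $r\to1$, the point $y$ lands on a non-constant boundary bubble, because $\mathcal D$ avoids $L$. By the dimension count in Proposition \ref{prop:boundary}, in codimension one this bubble is a single smooth disc of index two. This boundary of $\cQ_\beta$ covers $(\R/\Z)\times\cM_{\beta-\gamma}$ with degree $(D\cdot\gamma)n_\gamma$.

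\emph{The boundary of $K$.} The ends $r=1$ and $r=0$ give $(\theta_DW)\bfm-Q_0$. Unmarked bubbles and the $T$-part of $\partial\be$ cancel the corresponding terms of $\bd$, as they do for $\bfm$. The $S^1$-part of $\partial\be$ behaves differently, since rotation moves the ray. A point of this face is $e^{2\pi is}$ applied to a point of $\cQ_\beta$ with angle $\vartheta\equiv-s$. By \eqref{eq:equiv} its image is $c+\vartheta\,\partial\beta$, and its orientation is $-dr\,ds=dr\,d\vartheta$. This face gives $\hbar Q'$. Therefore
\begin{equation}\label{eq:K}
\bd K=(\theta_DW)\bfm-Q_0+\hbar Q'+\hbar BK .
\end{equation}

\emph{The boundary of $K'$.} For $v,v'\in\Gamma$, let $\triangle(v,v')\in P_2(A)$ be the image of the chain $\{(s,\vartheta):s\in I_\vartheta,\ 0\le\vartheta\le1\}$ under $(s,\vartheta)\mapsto sv-\vartheta v'$. It is half the difference of the two triangles of a parallelogram. So
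\begin{equation}\label{eq:triangle}
\partial\triangle(v,v')=C_{v-v'}+C_{v'}-C_v,\qquad\overline{\triangle(v,v')}=0 .
\end{equation}
Define
\[
\Theta(z^\beta\phi)=\sum_\gamma(D\cdot\gamma)\,n_\gamma\,z^{\beta+\gamma}\,\triangle(\partial\beta+\partial\gamma,\partial\gamma)*\phi .
\]
The ends of $I_\vartheta$ give $Q'-Q$. The two sides of the cut give $BK$, because $I_1-I_0=[0,1]$. The face $r=1$ gives $-\Theta\bfm$, by Lemma \ref{lem:limit}. The locus $y=0$ has codimension two.

For an unmarked bubble of class $\gamma$ at angle $\vartheta'$, the map is
\[
c(u)+s\,\partial(\beta-\gamma)-(\vartheta'-s)\,\partial\gamma .
\]
After reparametrizing $\vartheta'$, this face cancels the corresponding term of $\bd$. So does the $T$-part of $\partial\be$. The $S^1$-part of $\partial\be$ and the term $BK'$ both vanish, since in each of them two parameters translate in the same direction $\partial\beta$. Therefore
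\begin{equation}\label{eq:K'}
\bd K'=Q'-Q+BK-\Theta\bfm .
\end{equation}

\emph{Forgetting the second point.} Deform the data on $\cQ_\beta$ to the data defining $\bfm$, keeping them fixed for $r\ge\frac12$. In this cobordism the locus $y=0$ has codimension two. The face $r=1$ contributes zero, since its map is independent of the deformation parameter. For the final data, forgetting $y$ is a map $\cQ_\beta\to\cM_\beta$ of degree $D\cdot\beta$. Hence $Q-\theta_D\bfm$ is $\bd$-exact.

Subtracting $\hbar$ times \eqref{eq:K'} from \eqref{eq:K}, we find that $Q_0$ is cohomologous to $\widetilde\nabla\bfm$, where
\[
\widetilde\nabla=\hbar\theta_D+\theta_DW+\hbar\Theta .
\]
We claim that $\widetilde\nabla$ commutes with $\bd$. Apply the commutators of $\bd$ with its three summands to $z^\beta\phi$, and put $v=\partial\beta+\partial\gamma$ and $v'=\partial\gamma$. The coefficients of $\hbar(D\cdot\gamma)n_\gamma z^{\beta+\gamma}$ are the products of $\phi$ with
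\[
-C_{v'},\qquad C_v-C_{v-v'},\qquad\partial\triangle(v,v').
\]
In the third we used two facts. The operator $\Theta$ commutes with the bubble terms of $\bd$ by \eqref{eq:shear}. Also $B\Theta=\Theta B=0$, because a $3$-chain in a subtorus of dimension at most two vanishes. The three coefficients add up to zero by \eqref{eq:triangle}, which proves the claim.

By \eqref{eq:wedge} and \eqref{eq:triangle}, $\Theta$ vanishes on $\Omega_E$. So $\widetilde\nabla$ induces $\hbar\theta_D+\theta_DW$ on cohomology.
\end{proof}

\subsection{The shift operators}

\begin{prop}\label{prop:shift}
For admissible $k$ we have $\Phi(\bS_k\alpha)=\varepsilon_kz^{\beta_k}\,\Phi(\alpha)|_{\lambda\mapsto\lambda-k\hbar}$.
\end{prop}

The operation on the right preserves the relations in \eqref{eq:H}, since $\partial\beta_k=\rho(k)$.

\begin{proof}
For $\epsilon\in[0,1]$, let $\Sigma_\epsilon\subset\bD\times\bP^1$ be the closure of the curve $\zeta y=\epsilon$. It is a disc for $\epsilon>0$, and it is $\bD\cup\bP^1$ for $\epsilon=0$. The circle acts by $(\zeta,y)\mapsto(s\zeta,s^{-1}y)$. Pull back $E_k$ to $\Sigma_\epsilon$, and write its sections as maps $u$ to $X$ in the chart $y\ne\infty$. We require $u$ to have boundary on $L$, and we impose a cycle for $\varphi_k^*\alpha$ at $y=\infty$. For $\epsilon>0$, such sections correspond to discs $v(\zeta)=\zeta^{-k}u(\zeta)$ with boundary on $L$.

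The holomorphic sections stay in a compact set. Indeed, admissibility gives $f_i(y^kp)=y^{m_i}f_i(p)$ with $m_i\ge0$. So $f_i(u)$ is holomorphic on all of $\Sigma_\epsilon$ and is bounded by $\max_L|f_i|$. The maximum principle then bounds $f_i(y^ku)$ on $|y|\ge1$. Reduce the structure group to $T$ by a Hermitian metric which is trivial on $|y|\le1$. The equation becomes that of a Hamiltonian fibration, so the usual energy estimate and Gromov compactness hold \cite[Chapter 8]{MS}.

Label a section with $\epsilon>0$ by $\beta=[v]+\beta_k$. Label a broken section, consisting of a disc $u_0$ and a section of class $\sigma$, by $\beta=[u_0]+\sigma-\sigma_k$. Labels of holomorphic sections lie in $\bM$. They are continuous as $\epsilon\to0$. To see this, note that any $D\in H^2_T(X,L)$ induces a relative class on the total space of the family. In a limit we therefore have $D\cdot[v]=D\cdot[u_0]+D\cdot\sigma$. Taking $v$ constant at a generic point of $L$ gives $0=D\cdot\beta_k+D\cdot\sigma_k$. Subtract, and use \eqref{eq:onto}.

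Now choose small generic invariant perturbations over $\bE$, and map the moduli spaces to $A$ by $c(u)$. All bubbles lie in fibers, so the proof of Proposition \ref{prop:boundary} applies. The only new boundaries are $\epsilon=0$ and $\epsilon=1$. They therefore give cohomologous $\bd$-cycles. At $\epsilon=0$ the sections over $\bP^1$ form a pseudocycle for $\bS_k\alpha$. So this end computes $\Phi(\bS_k\alpha)$.

At $\epsilon=1$, the group acts on the discs $v$ by $v(\zeta)\mapsto ts^{-k}v(s^{-1}\zeta)$. This is the usual action composed with $\varphi_k$. Let $G$ act on $\bE$ through $\varphi_k^{-1}$. This is another model, and we may choose the data at $\epsilon=1$ so that the spaces of discs $v$ are the spaces $\cM$ for $\alpha$ on this model. We have $\overline{\varphi_k(\kappa)}=(\lambda-k\hbar,\hbar)$. So $(\varphi_k(\kappa),\be)$ is a frame for the parameters $(\lambda-k\hbar,\hbar)$. By Proposition \ref{prop:Phi}, these spaces compute $\Phi(\alpha)|_{\lambda\mapsto\lambda-k\hbar}$.

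It remains to pass from $v$ to $u$. The label gains $\beta_k$. The center of mass gains $\rho(k)/2$, and this translation is the identity on $\Omega_E$. The spin structures induced along the two boundary loops agree exactly when $\varepsilon_k=1$, so the orientation is multiplied by $\varepsilon_k$.
\end{proof}

\section{Computing $T$-equivariant disc potentials}\label{sec:compute}

\subsection{The coefficient formula}

For a cocharacter $k$ and $f\in R$, put
\[
s_k(f)=\big[e^{W/\hbar}f|_{\lambda=k\hbar}\big]_k ,
\]
where $[\ \cdot\ ]_k$ keeps the terms with $\partial\beta=\rho(k)$. At $\lambda=k\hbar$, multiplication by $e^{W/\hbar}$ conjugates the operators in \eqref{eq:H} to $\hbar(\theta_\xi-\xi(\rho(k)))$. So $s_k$ is defined on $\cH(W_T)$. It turns the Gauss--Manin connection into $\hbar\theta_D$.

Theorem \ref{thm:main} is the case $\alpha=1$ of the next result. Write $|w|=w_1+\dots+w_r$.

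\begin{theorem}\label{thm:formula}
Let $k$ be admissible, let $p\in F_k$ be fixed by $T'$, and let $\alpha\in QH_{T'}(X)$. Then $(\mathbf M\alpha)|_p$ is regular at $\lambda=k\hbar$ for $\hbar\ne0$, and
\[
s_k\Phi(\alpha)=\frac{\varepsilon_kz^{\beta_k}}{w_1!\cdots w_r!\,\hbar^{|w|}}\,(\mathbf M\alpha)\big|_{p,\ \lambda=k\hbar}.
\]
On the left, $\alpha$ is restricted to $T$.
\end{theorem}

\begin{proof}
First let $k=0$. Both sides are linear maps $s$ on non-equivariant quantum cohomology. By Proposition \ref{prop:flat} and Theorem \ref{thm:Ir}, both satisfy $\hbar\theta_D\circ s=s\circ\nabla_D$. Their $z^0$-coefficients agree by Proposition \ref{prop:Phi}. If they differ, let $z^\beta\delta$ be a nonzero term of least area in the difference. Then $\beta\ne0$, and
\[
\hbar(D\cdot\beta)\,\delta(\alpha)=\delta(D\cup\alpha)\qquad\text{for }\alpha\in H^{\rm even}(X).
\]
Since $D\cup$ is nilpotent, $D\cdot\beta=0$ for all $D$. This contradicts \eqref{eq:onto}.

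For general $k$, let $S$ be the matrix of $\bS_k$ in a basis $(\phi_i)$ of $H_{T'}^{\rm even}(X)$ over $H_{T'}^*(\mathrm{pt})$. We show that $S$ can be cancelled at $\lambda=k\hbar$. Choose a generic admissible cocharacter $k_0$ of $T'$, and put $k'=Nk+k_0$ with $N\gg0$. The Bia{\l}ynicki-Birula stratification of $k'$ is equivariantly perfect \cite{Kir}. So we can choose the basis such that restriction to the fixed locus is a block triangular matrix $U(\lambda)$. Its diagonal blocks are the Euler classes of the $k'$-negative normal bundles.

Write \eqref{eq:Ir} as $U(\lambda)\mathbf M(\lambda)S=\Delta\,U(\lambda-k\hbar)\mathbf M(\lambda-k\hbar)$, where $\Delta$ is block diagonal. Taking determinants gives $\det S=q^{d_0}(h+O(q))$ for an effective class $d_0$. Each normal weight $\chi$ of a fixed component contributes to $h$ a power of
\[
\prod_{c=1-\chi(k)}^{0}(\chi(\lambda)+c\hbar)\ \ \text{ if }\chi(k)\ge0,\qquad\prod_{c=0}^{-\chi(k)-1}(\chi(\lambda)+c\hbar)^{-1}\ \ \text{ if }\chi(k)<0 .
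\]
In the second case we have included the factor $(\chi(\lambda)-\chi(k)\hbar)/\chi(\lambda)$ coming from $U$. None of the displayed linear forms vanishes at $\lambda=k\hbar$. Let $\mathcal O$ be the ring of rational functions which are regular at the generic point of the line $\lambda=k\hbar$. Since $S$ has polynomial coefficients, it follows that $q^{d_0}S^{-1}$ has entries in $\mathcal O[[q]]$.

Let $\mathbf t(\lambda)$ be the row vector with entries $(\mathbf M\phi_i)|_p$. At $p$ all weights have $\chi(k)\ge0$, and the section class is $\sigma_k$. So \eqref{eq:Ir} reads
\[
\mathbf t(\lambda)\,S=\prod_\chi\prod_{c=1-\chi(k)}^{0}(\chi(\lambda)+c\hbar)\cdot\mathbf t(\lambda-k\hbar).
\]
The right-hand side has entries in $\mathcal O[[q]]$, because $\mathbf M$ is regular at $\lambda=0$. Hence so does $\mathbf t(\lambda)$. Setting $\lambda=k\hbar$ gives
\[
\mathbf t(k\hbar)\,S=w_1!\cdots w_r!\,\hbar^{|w|}\,\mathbf t(0).
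\]
Let $\mathbf s_k$ be the row vector with entries $s_k\Phi(\phi_i)$. By Proposition \ref{prop:shift} and the case $k=0$, at $\lambda=k\hbar$ we have
\[
\mathbf s_k\,S=\varepsilon_kz^{\beta_k}\,\mathbf s_0=\varepsilon_kz^{\beta_k}\,\mathbf t(0).
\]
Compare the last two equations and cancel $S$.
\end{proof}

By homogeneity, $\cJ|_{p,\lambda=k\hbar}=\sum_d\cJ_{k,d}\,q^d\hbar^{-c_1(d)}$ with $\cJ_{k,d}\in\Q$ and $\cJ_{k,0}=1$. Theorem \ref{thm:main} therefore says that, for every $m\ge0$,
\begin{equation}\label{eq:powers}
[W^m]_k=\varepsilon_k\,\frac{m!}{w_1!\cdots w_r!}\;z^{\beta_k}\sum_{c_1(d)=m-|w|}\cJ_{k,d}\,q^d .
\end{equation}
In particular $\mu(\beta_k)=2|w|$. The case $m=1$ computes every invariant $n_\gamma$ whose boundary is the class of an admissible orbit.

\begin{corollary}[\cite{CLLT,KLZ}]\label{cor:toric}
Formula \eqref{eq:KLZ} holds for a regular fiber of a semi-projective, semi-Fano toric manifold.
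\end{corollary}

\begin{proof}
A non-constant disc or sphere meeting $L$ intersects the toric boundary positively, so $(X,L)$ is semi-Fano. Moreover every stable disc of index two has boundary class $v_i$ for some $i$ \cite{CO}. Use the full torus and the Lie group spin structure, and take $k=v_i$. Then $F_k$ is the toric divisor $D_i$, and we have $|w|=1$, $\beta_k=\beta_i$ and $\varepsilon_k=1$.

The toric mirror theorem \cite{Giv,Ir} states that
\[
\cJ(q)=e^{\sum_jg_j(\check q)D_j/\hbar}\sum_d\check q^{\,d}\prod_j\frac{\prod_{c\le0}(D_j+c\hbar)}{\prod_{c\le D_j\cdot d}(D_j+c\hbar)},\qquad\check q=\check q(q).
\]
At $p$ and $\lambda=v_i\hbar$ we have $D_j=\delta_{ij}\hbar$. So the $d$-th term vanishes unless all the integers $\delta_{ij}+D_j\cdot d$ are non-negative. If $c_1(d)=0$, these integers add up to one. Since $\sum_j(\delta_{ij}+D_j\cdot d)v_j=v_i$, this forces $d=0$. Now \eqref{eq:powers} gives $[W]_{v_i}=e^{g_i(\check q(q))}z^{\beta_i}$.
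\end{proof}

\begin{example}\label{ex:Chekanov}
Let $S^1$ act on $\C\bP^2$ with weights $(1,0,-1)$, and set $q=1$. The Clifford and Chekanov tori are both invariant. Their potentials are
\[
z_1+z_2+\frac1{z_1z_2}\qquad\text{and}\qquad y+\frac{(1+z)^2}{zy^2},
\]
with orbit monomials $z_1/z_2$ and $z$ respectively \cite{Aur}. For $k>0$ the weights are $(k,2k)$, and the right-hand side of Theorem \ref{thm:main} is
\[
\sum_{d\ge0}\frac{1}{d!\,(d+k)!\,(d+2k)!\,\hbar^{3d+3k}} .
\]
Expanding either potential gives the same series.
\end{example}

\subsection{Newton polytopes and injectivity}

\begin{corollary}\label{cor:Newton}
Let a nontrivial torus $T$ act effectively on a projective manifold $X$. Let $L$ be an invariant Lagrangian torus with $\omega=\mu/2$ on $H_2(X,L)$. Let $H$ be the moment map vanishing on $L$, with the sign for which $\langle H,k\rangle$ is minimal on $F_k$. View $W$ as a Laurent polynomial by $z^\beta\mapsto z^{\partial\beta}$. Then
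\[
\rho^{-1}(\operatorname{Newt}W)=\{k\in\mathfrak t:\ \langle H(p),k\rangle\ge-1\text{ for all }p\in X\}.
\]
\end{corollary}

\begin{proof}
Put $h(k)=-\min_X\langle H,k\rangle$. For a cocharacter $k$ we have $h(k)=\omega(\beta_k)=|w|$, which is positive if $k\ne0$. Nonzero effective classes have $c_1>0$. So by \eqref{eq:powers}, the monomial $z^{\rho(k)}$ occurs in $W^{h(k)}$ and in no lower power of $W$.

For $k\ne0$ it follows that $\operatorname{Newt}W$ contains the segment from $-\rho(k)/h(-k)$ to $\rho(k)/h(k)$. Hence every rational point of the right-hand side lies in the left-hand side.

Conversely, suppose that $\rho(k)/m\in\operatorname{Newt}W$ for a cocharacter $k$ and an integer $m\ge1$. Then $0$ lies in the Newton polytope of $z^{-\rho(k)}W^m$. By the theorem of Duistermaat and van der Kallen \cite{DvdK}, some positive power of such a Laurent polynomial has nonzero constant term. So $z^{\rho(jk)}$ occurs in $W^{jm}$ for some $j\ge1$, and $h(k)\le m$.

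Thus the two sets have the same rational points. The first is a rational polyhedron, and the second is closed and convex with nonempty interior. So they are equal.
\end{proof}

\begin{corollary}\label{cor:inj}
Suppose that $X$ is projective, that $X^T$ is finite, and that the tangent weights at each fixed point lie in an open half-space. Then $\Phi$ is injective. This applies to flag manifolds and to toric manifolds, with their maximal tori.
\end{corollary}

\begin{proof}
Let $\Phi(\alpha)=0$, and let $p\in X^T$. We have $F_k=\{p\}$ for all cocharacters $k$ in a nonempty open cone. By Theorem \ref{thm:formula}, each coefficient of $(\mathbf M\alpha)|_p$ vanishes on the lines $\lambda=k\hbar$ for these $k$. The lines are Zariski dense, so $(\mathbf M\alpha)|_p=0$. By localization $\mathbf M\alpha=0$, and hence $\alpha=0$.
\end{proof}

\subsection{Limits of the statements}\label{sec:sharp}

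\begin{example}
Theorem \ref{thm:main} fails without the semi-Fano condition, however one defines $W$. Let $X$ be the total space of $\mathcal O_{\bP^1}(-3)$. Let $k$ rotate the fibers, and let $d$ be the class of the zero section. The space of one-pointed stable maps of class $d$ is $\bP^1$. For the circle $k$, its obstruction bundle $H^1(\mathcal O(-3))$ has Euler class $\lambda^2$. So the coefficient of $q^d$ in $\cJ|_p$ is $\lambda^3/\hbar^2$. The right-hand side of Theorem \ref{thm:main} then contains the term $\varepsilon_kz^{\beta_k+d}\hbar^0$. But every non-constant term of $e^{W/\hbar}$ carries a negative power of $\hbar$.
\end{example}

\begin{example}
The map $\Phi$ need not be injective. Let $S^1$ act on $\C^2$ with weights $(1,-1)$, and let $L=\{(a,b):|a|=|b|,\ |ab-2|=1\}$ be the monotone Chekanov torus. By the maximum principle, $a$ does not vanish on any holomorphic disc bounded by $L$. So the class $\xi=[d\arg a/2\pi]$ vanishes on $\partial\bM$, while $\xi(u_1)=1$. By \eqref{eq:H}, $\lambda$ acts as zero on $\cH(W_T)$. Hence $\Phi(\lambda)=0$.
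\end{example}

\end{document}
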